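\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{propcut}{Proposition~\ref{prop:cut}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\uprop}{u_{\rm prop}}
\newcommand{\G}{\Gamma}

\title{Primality of spatial graphs with proper rational unknotting number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a 2-edge-connected spatial graph with (proper rational) unknotting number one is never an order 2 or order 3 sum of two knotted graphs, and that each unknotting move takes place in one prime summand. For an arbitrary composite spatial graph with (proper rational) unknotting number one, we show that every unknotting arc misses a non-trivial summing sphere. This extends a theorem of Baker, Buck, O'Donnol, Moore and Taylor on $\theta$-curves and answers their question about handcuff curves.
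\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \textbf{spatial graph} we mean a finite graph, with no vertex of valence less than two, tamely embedded in $S^3$. Knots and links are included. A spatial graph is \textbf{unknotted} if it lies on a sphere, and \textbf{knotted} otherwise. Its \textbf{unknotting number} $u$ counts the fewest crossing changes that unknot it. Its \textbf{proper rational unknotting number} $\uprop$ counts the fewest proper rational tangle replacements that do so (see Section~\ref{sec:rtr}). A crossing change is such a replacement, so $u=1$ implies $\uprop=1$. When a single proper replacement unknots a graph, we call its core an \textbf{unknotting arc}.

Unknotting number is not additive under connected sum, even for knots \cite{BH}. Still, Scharlemann proved that a composite knot cannot have $u=1$ \cite{Sch}, and Zhang's proof of this theorem \cite{Zh}, based on \cite{GL}, works equally well for $\uprop$. Baker, Buck, O'Donnol, Moore and Taylor \cite{BBOMT} showed that a $\theta$-curve with $\uprop=1$ is either prime or the order 2 sum of the trivial $\theta$-curve and a prime knot. We extend their theorem to all \textbf{2-edge-connected} graphs, that is, to all connected graphs without a cut edge. There is no restriction on the number of vertices or on their valences.

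\begin{theorem}\label{thm:main}
Let $\G$ be a 2-edge-connected spatial graph with $\uprop(\G)=1$, and let $\alpha$ be any unknotting arc. Then:
\begin{enumerate}
\item $\G$ is not an order 2 or order 3 sum of two knotted graphs; and
\item $\G$ is obtained from a prime graph $\G_*$ by a possibly empty sequence of order 2 and order 3 sums with unknotted graphs, all performed away from $\alpha$. The arc $\alpha$ lies in the summand $\G_*$, and the given replacement unknots $\G_*$.
\end{enumerate}
In particular, if the replacement is a crossing change, then $u(\G_*)=1$.
\end{theorem}

Cut edges must be excluded here, since \cite{BBOMT} exhibits handcuff curves with $u=1$ that are sums of two knotted graphs. Its authors ask whether a composite handcuff curve with $u=1$ nevertheless always has an unknotting crossing change that misses a summing sphere \cite[Remark 1.3]{BBOMT}. We prove that this holds for every unknotting arc of every spatial graph. Summing spheres and their orders are defined in Section~\ref{sec:sums}.

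\begin{theorem}\label{thm:all}
Let $\G$ be any spatial graph with $\uprop(\G)=1$, let $\alpha$ be any unknotting arc, and let $m\in\{1,2,3\}$. If $\G$ has a non-trivial summing sphere of order at most $m$, then it has one that is disjoint from $\alpha$.
\end{theorem}

For graphs that are disconnected or have a cut edge, we deduce Theorem~\ref{thm:all} from a result in which the replacement need not be proper and need not unknot anything.

\begin{propcut}
Let $\G'$ be obtained from $\G$ by a rational tangle replacement of distance at least two along $\alpha$, and suppose $\G'$ has a non-trivial summing sphere of order at most one. Let $m\in\{1,2,3\}$. If $\G$ has a non-trivial summing sphere of order at most $m$, then it has one that is disjoint from $\alpha$.
\end{propcut}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\G'$ be the result of the replacement. It lies on a sphere $\Sigma$ and has the same abstract graph as $\G$. There are two cases.

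\smallskip\noindent
{\bf Case 1.} Suppose $\G$ is disconnected or has a cut edge. Then some circle in $\Sigma$ either separates components of $\G'$ or crosses $\G'$ exactly once. Capping it with a disk on each side of $\Sigma$ gives a non-trivial summing sphere of order at most one, so Proposition~\ref{prop:cut} applies.

\smallskip\noindent
{\bf Case 2.} Suppose $\G$ is 2-edge-connected. If no sphere of the required kind missed $\alpha$, Lemma~\ref{lem:tight}(1) and Proposition~\ref{prop:ball} would give a ball $U$, disjoint from $\alpha$, whose boundary is a summing sphere of order at most $m$. The ball $U$ contains a cycle and determines an unknotted summand. The other summand is knotted by Lemma~\ref{lem:planar}. So $\bdry U$ is non-trivial, a contradiction.
\end{proof}

Theorem~\ref{thm:main} is proved at the end of Section~\ref{sec:proofs}.

\begin{remark}
The known theorems for knots and $\theta$-curves are used in Case 2 and are not reproved here. For links, results like Proposition~\ref{prop:cut} go back to Eudave-Mu\~noz \cite{EM}, and Taylor \cite{Tboring} used sutured manifolds to constrain meridional planar surfaces after a replacement on a split link. Lemma~\ref{lem:ineq} is an inequality of Taylor's kind, and we derive it from his theorem on 2-handle additions \cite{Tband,Tcompare}. The device of gluing on an auxiliary piece to meet the hypotheses of such a theorem appears in other forms in \cite{Tcompare} and \cite{BBOMT}. For spheres of order 3 the inequality leaves one configuration open, and it has the distance of a crossing change. Section~\ref{sec:once} excludes that configuration.
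\end{remark}

\subsection{Handcuff curves}

A \textbf{handcuff curve} consists of two disjoint loops joined by an edge. Here is the answer to the question of \cite{BBOMT}.

\begin{cor}
Let $\G$ be a handcuff curve with $\uprop(\G)=1$ that has an essential summing sphere. Then every unknotting arc $\alpha$ is disjoint from some essential summing sphere of order 2 or 3.
\end{cor}

\begin{proof}
If $\G$ has no sphere of order 1, then every non-trivial summing sphere is essential of order 2 or 3, and Theorem~\ref{thm:all} applies.

Otherwise Theorem~\ref{thm:all} gives a sphere of order 1 that misses $\alpha$. It crosses the cut edge $e$. Let $V$ be the side not containing $\alpha$, let $L$ be the loop in $V$, and let $K$ be the other loop. The replacement does not change $L$, so $L$ is unknotted. Shrinking either side of the sphere and sliding it along $e$ straightens the rest of $e$, so $\G$ would be unknotted if $K$ were. Thus $K$ is knotted, and both ends of $\alpha$ must lie on $K$.

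The boundary of a regular neighborhood of $V\cup e$ is then a sphere of order 2 that misses $\alpha$. It has $L$ on one side and a knotted arc on the other. It is incompressible because a curve separating its punctures links $K$.
\end{proof}

\subsection{Additivity}

Although additivity fails in general, its first case holds for all 2-edge-connected graphs.

\begin{cor}
If $\G_1$ and $\G_2$ are 2-edge-connected and $u(\G_1)=u(\G_2)=1$, then every order 2 or order 3 sum of $\G_1$ and $\G_2$ has $u=2$. The same holds for $\uprop$.
\end{cor}

\begin{proof}
The sum is 2-edge-connected. By Lemma~\ref{lem:planar} it is knotted, and one move in each summand unknots it. By Theorem~\ref{thm:main}(1), one move is not enough.
\end{proof}

\section{Definitions and Conventions}

We work in the PL category, write $\eta(\cdot)$ for a regular neighborhood, and ignore vertices of valence two. A \textbf{cut edge} is an edge that lies on no cycle. If the interior of a disk meets an incompressible surface in circles, we can remove them by repeatedly replacing a subdisk with an innermost disk of the surface. We call this \textbf{disk swapping}. By Dehn's lemma, a simple closed curve in the boundary of a 3-manifold bounds a disk exactly when it is null-homotopic.

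\subsection{Crossing Changes and Rational Tangle Replacement}\label{sec:rtr}

Let $\alpha$ be an arc that meets $\G$ exactly in its endpoints, away from the vertices. The ball $B=\eta(\alpha)$ meets $\G$ in a rational tangle, whose two arcs we call the \textbf{strands}. A \textbf{rational tangle replacement} (RTR) along $\alpha$ substitutes another rational tangle with the same endpoints. We always denote the resulting graph by $\G'$.

Let $t$ be the closure of $\G- B$. Let $N$ be the exterior of $B\cup\eta(t)$, and let $F=N\cap \bdry B$, a sphere with four holes. A \textbf{meridian} is a curve in $\bdry N$ that bounds a meridian disk of an edge of $t$. The components of $\bdry F$ are meridians.

Let $a,b\subset F$ bound the disks in $B$ that separate the strands of $\G$ and of $\G'$ respectively, and arrange that $a$ and $b$ intersect minimally. Attaching a 2-handle to $N$ along $b$ gives the exterior $N[b]$ of $\G'$. The \textbf{distance} of the RTR is $\Delta=|a\cap b|/2$.

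The RTR is \textbf{proper} if the old and new strands join the same pairs of endpoints, or equivalently if $\Delta$ is even. In that case $\G$ and $\G'$ are embeddings of the same abstract graph. A \textbf{crossing change} is an RTR with $\Delta=2$. Every proper RTR that unknots a knotted graph has $\Delta\ge2$.

\subsection{Sums and Summing Spheres}\label{sec:sums}

\begin{defn}
A \textbf{summing sphere} of \textbf{order} $n\le3$ is a sphere $S$ that misses the vertices of $\G$ and meets $\G$ transversely in $n$ points, its \textbf{punctures}. The two balls bounded by $S$ are its \textbf{sides}. The sphere is \textbf{trivial} if some side meets $\G$ in the empty set, an unknotted arc, or an unknotted tripod. It is \textbf{essential} if it is non-trivial and is incompressible in the complement of $\G$.

If $n\in\{2,3\}$, each side \textbf{determines a summand}: keep the part of $\G$ on that side, and replace the rest by the cone on the punctures. We say that $\G$ is an \textbf{order $n$ sum} of the two summands. A knotted graph with no non-trivial summing sphere is \textbf{prime}.
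\end{defn}

A sphere of order 1 is always non-trivial. Compressing a sphere of order 2 or 3 produces one of order 1. So when there are no spheres of order 1, ``non-trivial'' and ``essential'' mean the same thing. For $\theta$-curves our use of ``prime'' agrees with that of \cite{BBOMT}.

\subsection{Preliminary results on Summing Spheres}

The first lemma is standard.

\begin{lemma}\label{lem:planar}
Let $S$ be a summing sphere of order 2 or 3 for a 2-edge-connected graph $\G$. Then $\G$ meets each side of $S$ in a connected graph, and both summands are 2-edge-connected. Moreover, $\G$ is unknotted if and only if both summands are.
\end{lemma}

\begin{proof}
Each component of the graph on one side contains at least two of the at most three punctures, so there is just one component. Each summand is therefore obtained abstractly by contracting a connected part of $\G$, and is 2-edge-connected.

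Suppose $\G$ lies on a sphere $\Sigma$, which we take transverse to $S$. No circle of $S\cap\Sigma$ meets $\G$ exactly once, so a single circle $c$ contains all the punctures. Any other circle lies in a component of $\Sigma-\G$, which is an open disk. An innermost such circle bounds a disk there and also a disk in $S-c$. Since $\G$ is connected, these disks cobound a ball disjoint from $\G$, and an isotopy removes the circle. Once $S\cap\Sigma=c$, the graph on each side lies in a properly embedded disk. Hence both summands are unknotted.

Conversely, suppose both summands are unknotted. Then the graph on each side lies in a properly embedded disk whose boundary passes through the punctures. A circle in $S$ through two or three given points is unique up to isotopy fixing those points. So the two disks can be matched to form a sphere containing $\G$.
\end{proof}

We next record the earlier results that we use.

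\begin{theorem}[{\cite{Zh}, \cite[Theorem 1.2 and Section 3.1]{BBOMT}}]\label{thm:known}
A knot with $\uprop=1$ is prime. A $\theta$-curve with $\uprop=1$ is either prime or an order 2 sum $\theta_0\#_2K$, where $\theta_0$ is the unknotted $\theta$-curve and $K$ is a prime knot.
\end{theorem}

\begin{cor}\label{cor:trees}
If $\uprop(\G)=1$ and $S$ is a non-trivial summing sphere of order 2 or 3, then $\G$ does not meet both sides of $S$ in trees.
\end{cor}

\begin{proof}
Otherwise $\G$ is a composite knot, which is impossible, or an order 3 sum of knotted $\theta$-curves $\theta_1$ and $\theta_2$. In the second case $\G=\theta_0\#_2K$ with $K$ prime, so two edges of $\G$ bound a disk $\delta$ with interior disjoint from $\G$. The sphere $S$ is incompressible and meets each edge once. After disk swapping, $S\cap\delta$ is therefore a single arc. Hence each $\theta_i$ has such a disk as well. Thus $\theta_i=\theta_0\#_2K_i$ with $K_i$ non-trivial, and $K=K_1\#K_2$, a contradiction.
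\end{proof}

Now fix an RTR along $\alpha$. Let $S$ be a summing sphere of order $n$ that meets the interior of $\alpha$ transversely in $q$ points and misses its ends. We may assume that $S$ meets $B$ in $q$ parallel disks separating the strands. Then $Q=S\cap N$ is a connected planar surface. Its boundary consists of $q$ copies of $a$ and of $n$ meridians outside $F$.

\begin{defn}
An \textbf{$F$-compressing disk} for a surface $Q\subset N$ is a disk with interior disjoint from $Q$, whose boundary is the union of an arc in $Q$ and an essential arc in $F$ cut along $\bdry Q$. The sphere $S$ is \textbf{tight} if $q>0$ and $Q$ has neither a compressing disk nor an $F$-compressing disk in $N$.
\end{defn}

\begin{lemma}\label{lem:tight}
In each of the following situations, $S$ is either disjoint from $\alpha$ or tight.
\begin{enumerate}
\item For some $m\in\{1,2,3\}$, the sphere $S$ minimizes $(q,n)$ lexicographically among non-trivial summing spheres of order at most $m$.
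\item The graph $\G$ is 2-edge-connected, and $S$ minimizes $q$ among summing spheres with two knotted summands.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $q>0$. A compression of $Q$ splits $S$ into spheres $S'$ and $S''$, with $(q',n')+(q'',n'')=(q,n)$ and neither term equal to $(0,0)$. In situation (1), both new spheres are trivial by minimality. So in both situations neither has order 1, and any of order 0 is trivial. If $n=0$, then neither new sphere separates $\G$, so $S$ does not either, a contradiction. If $n>0$, then one of them, say $S'$, has order 0 and bounds a ball missing $\G$. Then $S$ is isotopic to $S''$ and $q''<q$, again a contradiction.

Now let $\delta$ be an $F$-compressing disk. Cutting $F$ along $\bdry Q$ gives $q-1$ annuli and two pairs of pants. If $\delta\cap F$ spans an annulus, then $\delta$ guides an isotopy of $S$ that lowers $q$ by two. So $\delta\cap F$ lies in a pair of pants and separates its two meridians.

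Extend $\delta$ through $B$ to a disk $\delta^+$ that has boundary on $S$ and crosses one strand once. Surgery on $S$ along $\delta^+$ gives spheres $S'$ and $S''$ with $n',n''\ge1$ and $n'+n''=n+2$. In $N$ this operation turns one copy of $a$ into two meridians, so after an isotopy $q'+q''=q-1$. Neither sphere has order 1, by minimality in (1) and because there is no cut edge in (2). We may therefore assume $n'=2$ and $n''=n\ge 2$. The complex $S\cup\delta^+$ divides $S^3$ into balls $U,U',U''$ bounded by $S,S',S''$.

In situation (1), both $S'$ and $S''$ are trivial. If $U'$ meets $\G$ in an unknotted arc, then $S$ is isotopic to $S''$. Otherwise the complement of $U'$ meets $\G$ in an unknotted arc. We can push $S$ into that complement, where it cuts off a subarc, which is also unknotted. Either way $S$ is trivial, a contradiction.

In situation (2), the knotted summand determined by $U'\cup U''$ is an order 2 sum of those determined by $U'$ and $U''$. By Lemma~\ref{lem:planar}, one of these two balls determines a knotted summand. Its complement does too, since the summand it determines has in turn the knotted summand determined by $U$. This contradicts the minimality of $q$.
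\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:all}}\label{sec:proofs}

Both cases depend on Proposition~\ref{prop:key}, which is proved independently in Section~\ref{sec:tight}. Roughly, it says that in the presence of a tight sphere the replacement creates no splitting sphere, and no disk whose boundary avoids $F\cup\bdry Q$.

\subsection{Case 1: When $\G$ is disconnected or has a cut edge.}

\begin{prop}\label{prop:cut}
Let $\G'$ be obtained from $\G$ by a rational tangle replacement of distance at least two along $\alpha$, and suppose $\G'$ has a non-trivial summing sphere of order at most one. Let $m\in\{1,2,3\}$. If $\G$ has a non-trivial summing sphere of order at most $m$, then it has one that is disjoint from $\alpha$.
\end{prop}

\begin{proof}
Suppose not. Then no non-trivial sphere of order 0 or 1 misses $\alpha$. So $N$ is irreducible, and no meridian bounds a disk in $N$. Lemma~\ref{lem:tight}(1) provides a tight sphere. Every edge of $\G'$ has a meridian in $\bdry N-(F\cup\bdry Q)$. By Proposition~\ref{prop:key}, $N[b]$ is irreducible and none of these meridians bounds a disk in $N[b]$. This contradicts the hypothesis on $\G'$.
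\end{proof}

\subsection{Case 2: When $\G$ is 2-edge-connected.}

\begin{prop}\label{prop:ball}
Let $\G$ be 2-edge-connected with $\uprop(\G)=1$, and let $\alpha$ be an unknotting arc. Suppose $S$ is a non-trivial tight summing sphere of order $n$. Then there is a ball $U$ disjoint from $S\cup B$ such that:
\begin{itemize}
\item $\bdry U$ is a summing sphere of order at most $n$;
\item $U$ contains a cycle of $\G$; and
\item the summand determined by $U$ is unknotted.
\end{itemize}
\end{prop}

\begin{proof}
Here $n\in\{2,3\}$. Let $G_1,G_2$ be the connected graphs in which $\G$ meets the sides of $S$, and let $\G_1,\G_2$ be the corresponding summands. Call $G_i$ \textbf{active} if some cycle of $G_i$ contains a strand.

\begin{claim}\label{claim:active}
If $G_2$ is active, then $\G_1$ is unknotted. The same holds with the indices exchanged.
\end{claim}

\begin{proof}
Let $f$ be an edge that contains a strand and lies on a cycle of $G_2$. Because the RTR is proper, $\G-f$ and $\G'-f$ either coincide or differ only by unknotted arcs in $B$ with the same endpoints. So $\G-f$ lies on a sphere. The graph $G_2-f$ is connected, and hence contains an arc or tripod $Y$ whose ends are the punctures of $S$. Now $G_1\cup Y\subset\G-f$ is unknotted and is abstractly homeomorphic to $\G_1$. It has $\G_1$ as a summand, so Lemma~\ref{lem:planar} applies.
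\end{proof}

\begin{claim}
One of $G_1,G_2$ contains a cycle and is not active.
\end{claim}

\begin{proof}
Otherwise each is a tree or is active. By Corollary~\ref{cor:trees} one of them, say $G_2$, is active. Then $\G_1$ is unknotted. Since $S$ is non-trivial, $G_1$ is not a tree. So $G_1$ is active, and $\G_2$ is unknotted too. By Lemma~\ref{lem:planar}, $\G$ is unknotted, a contradiction.
\end{proof}

Say $G_1$ contains a cycle and is not active. Let $H$ be a component of the union of the cycles of $G_1$. It is disjoint from $S\cup B$, so it is also a subgraph of $\G'$.

Each edge of $G_1$ that leaves $H$ is a cut edge of $G_1$. So each component of $G_1-H$ is attached to $H$ by exactly one edge. Each such component contains a puncture of $S$, since $\G$ has no cut edge. Consequently at most $n$ edges leave $H$. Also $\G-H$ is connected, because $G_2$ is. Since the RTR is proper, $\G'-H$ is connected as well.

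Let $\Sigma$ be a sphere containing $\G'$. We may assume it meets our regular neighborhoods in the standard way. The components of $\Sigma-H$ are open disks, and just one of them meets $\G'$. Let $U'$ be a regular neighborhood of the union of $H$ with all the others. Then $U'$ is a ball, and $\G'\cap U'$ lies in the properly embedded disk $\Sigma\cap U'$.

The ball $U'$ is obtained from $\eta(H)$ by attaching 2-handles along disjoint curves $z_1,\dots,z_k$. These curves lie in $\bdry N-(F\cup\bdry Q)$ and bound disks in $N[b]$. Since $\G$ is connected, $N$ is irreducible. Since every meridian links a cycle of $\G$, no meridian bounds a disk in $N$. By Proposition~\ref{prop:key}, each $z_j$ therefore bounds a disk in $N$. Disk swapping makes these disks disjoint from $Q$ and from each other.

Let $U$ be the union of $\eta(H)$ with neighborhoods of the new disks. It misses $S\cup B$. The identity of $\eta(H)$ extends over the 2-handles to a homeomorphism $(U',\G'\cap U')\to(U,\G\cap U)$. So $U$ has all the required properties.
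\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Lemma~\ref{lem:planar} throughout. A summing sphere of order 2 or 3 that misses $B$ is also a summing sphere for the unknotted graph $\G'$. So the side without $B$ determines an unknotted summand of $\G$. The side with $B$ then determines a knotted summand, which the given RTR unknots.

For (1), take a counterexample with smallest first Betti number. Among summing spheres with two knotted summands, choose $S$ to minimize $q$. By the preceding paragraph $q>0$, so $S$ is tight by Lemma~\ref{lem:tight}(2). Let $U$ be the ball from Proposition~\ref{prop:ball}, and replace $\G\cap U$ by a cone. The new graph is 2-edge-connected, has $\uprop=1$, and has smaller first Betti number. It is still divided by $S$ into two knotted summands, since one is unchanged and the other has lost only an unknotted summand. This is a contradiction.

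For (2), suppose $\G$ is not prime. Theorem~\ref{thm:all} gives a non-trivial summing sphere disjoint from $\alpha$, which we may take disjoint from $B$. The side without $B$ determines an unknotted summand. It contains a cycle, since the sphere is non-trivial. So the summand containing $\alpha$ has smaller first Betti number, and induction completes the proof.
\end{proof}

\section{Tight spheres and rational tangle replacements}\label{sec:tight}

In this section the RTR need not be proper, and $\G'$ need not be unknotted.

\begin{prop}\label{prop:key}
Suppose that $\Delta\ge2$, that $N$ is irreducible, and that no meridian bounds a disk in $N$. Let $S$ be a tight summing sphere and let $Q=S\cap N$. Then $N[b]$ is irreducible, and every simple closed curve in $\bdry N-(F\cup\bdry Q)$ that bounds a disk in $N[b]$ also bounds a disk in $N$.
\end{prop}

Assume these hypotheses for the rest of the paper. By a \textbf{reducing surface} we mean either a sphere in $N[b]$ that bounds no ball, or a disk in $N[b]$ whose boundary lies in $\bdry N-(F\cup\bdry Q)$ and bounds no disk in $N$. We must show that there is none.

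\subsection{A reducing surface forces a single intersection with $\alpha$.}

The sutures $\gamma$ of a sutured manifold $(M,\gamma)$ divide $\bdry M$ into oriented surfaces $R_+$ and $R_-$. The sutured manifold is \textbf{taut} if $M$ is irreducible and each of $R_\pm$ is incompressible and minimizes the Thurston norm among homologous surfaces with the same boundary. The following theorem is proved in \cite{Tband}. We quote it from \cite[Theorem 2.1]{Tcompare}, omitting some further information in (3).

\begin{theorem}[Taylor]\label{thm:taylor}
Let $(M,\gamma)$ be a taut sutured manifold with a genus two boundary component $\widehat F$, such that $\gamma\cap\widehat F$ is one separating curve or three non-separating curves. Let $b$ be a component of $\gamma\cap\widehat F$, and let $\beta\subset M[b]$ be the cocore of a 2-handle attached along $b$. Let $Q\subset M$ be a properly embedded compact orientable surface. Assume that $Q$ meets $b$, that $\bdry Q$ meets $\gamma\cap \widehat F$ minimally, and that no component of $Q$ is a sphere or a disk disjoint from $\gamma$. Then one of the following holds.
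\begin{enumerate}
\item $Q$ has a compressing disk, or there is a disk with interior disjoint from $Q$ whose boundary is the union of an arc in $Q$ and an arc in $b$.
\item $(M[b],\beta)=(M_0,\beta_0)\#(M_1,\beta_1)$, where $M_1$ is a lens space and $\beta_1$ is a core of a genus one Heegaard splitting of $M_1$.
\item $(M[b],\gamma-b)$ is taut.
\item $-2\chi(Q)+|Q\cap\gamma|\ge2|Q\cap b|$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:ineq}
If there is a reducing surface, then $q(\Delta-1)\le n-2$. Hence $n=3$, $q=1$ and $\Delta=2$.
\end{lemma}

\begin{proof}
We build a manifold $M$ to which Theorem~\ref{thm:taylor} applies. If the reducing surface is a disk, call its boundary $z$. Let $A\subset\bdry N-F$ consist of disjoint annular neighborhoods of the meridians in $\bdry Q$, and of $z$ if it is defined. Let $Z$ be the closure of $\bdry N-(F\cup A)$. No component of $\bdry Z$ is null-homotopic in $N$.

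Suppose $Z$ is compressible in $N$. By disk swapping, it has a compressing disk disjoint from $Q$. Cut along this disk, add its two copies to $Z$, and keep the component that contains $F\cup Q$. All the pieces are irreducible. The disk also cuts $N[b]$, and the pieces of $N[b]$ are $\pi_1$-injective. It follows that $z$, if defined, lies in the piece we keep, and is null-homotopic there once the 2-handle is attached. Likewise, if $N[b]$ is reducible, then so is the piece we keep with the 2-handle attached.

After finitely many such steps we reach an irreducible manifold $N_1\subset N$ that contains $Q$. Its boundary is $F\cup A\cup Z_1$ with $Z_1$ incompressible. Either $N_1[b]$ is reducible or $z$ bounds a disk in $N_1[b]$. No component of $Z_1$ is a disk or a sphere.

Form a closed oriented surface $Z^+$ by attaching abstract annuli to $Z_1$, compatibly with its orientation. Use one annulus to join the two boundary curves of each component of $A$. Use two more to pair off the components of $\bdry F$, each joining curves that lie on opposite sides of $b$. Then $Z^+$ has no sphere components, and $Z_1$ is $\pi_1$-injective in $Z^+$.

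Take a connected sum of handlebodies with boundary $Z^+$. By Myers \cite{My}, any compact connected orientable 3-manifold without boundary spheres contains a knot whose exterior is irreducible and has incompressible boundary. Let $W$ be such an exterior in our connected sum, and put
\[
M=N_1\cup_{Z_1}W.
\]
This manifold is orientable and irreducible, and $Z_1$, $N_1$ and $W$ are $\pi_1$-injective in it. Since $Z_1$ misses $Q$, disk swapping along $Z_1$ shows that $Q$ has no compressing or $F$-compressing disk in $M$.

The boundary of $M$ consists of tori and a genus two surface $\widehat F$, which is the union of $F$ with two annuli. On $\widehat F$, take as sutures $b$ and the cores of those annuli. These three curves are non-separating and divide $\widehat F$ into two pairs of pants. On each torus take two parallel essential sutures, using the curves of $\bdry A$ on the tori that meet $A$. Call the union of the sutures $\gamma$. Then $Q$ meets $\gamma$ only in $b$, and does so minimally, in $2\Delta q$ points.

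\begin{claim}\label{claim:annulus}
There is no disk or annulus in $M$ that has a parallel copy of $b$ as one boundary curve and whose other boundary curve, if any, misses $Q$.
\end{claim}

\begin{proof}
Such a surface would meet $Q$ in at least one arc, and every arc would have both ends on the copy of $b$. An outermost arc cuts off a disk. Disk swapping along $Q$ turns it into an $F$-compressing disk.
\end{proof}

By the claim, $b$ is not null-homotopic in $M$. Neither are the other sutures, since they are essential in $\bdry W$. Each of $R_\pm$ consists of annuli and one pair of pants, so it is incompressible and has norm one. A surface of norm zero with the same boundary would have a component forbidden by the claim. Thus $(M,\gamma)$ is taut. We now go through the conclusions of Theorem~\ref{thm:taylor}.

Conclusion (1) fails because $Q$ has no compressing or $F$-compressing disk in $M$.

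Suppose (2) holds. The decomposing sphere meets $M$ in an annulus whose boundary curves are parallel to $b$. By Claim~\ref{claim:annulus}, every circle in which this annulus meets $Z_1$ is trivial in the annulus. So an isotopy moves it off $Z_1$. Since $W$ is connected and meets $\bdry M[b]$, the punctured lens space then lies in $N_1[b]\subset S^3$. This is impossible.

Conclusion (3) also fails. If $z$ bounds a disk in $N_1[b]$, then an annulus of $R_\pm$ compresses in $M[b]$. If $N_1[b]\subset S^3$ is reducible, then a reducing sphere has components of $\bdry N_1[b]$ on both sides. Each of these meets the connected manifold $W$, so the sphere is non-separating in $M[b]$.

Therefore (4) holds. Since $\chi(Q)=2-q-n$, it reads
\[
2(q+n-2)+2\Delta q\ge4\Delta q.
\]
This is the stated inequality. The last assertion follows from $q\ge1$, $\Delta\ge2$ and $n\le3$.
\end{proof}

\subsection{A single intersection with $\alpha$ admits no reducing surface.}\label{sec:once}

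We need a fact about plane graphs. Its first part is the known statement that a Platonic map cannot have exactly one irregular face; see for instance \cite{KFK}. The proof is a developing map argument in the spirit of \cite{IKRSS}.

Let $\Lambda\subset S^2$ be a connected 4-valent graph whose faces are colored $1$ and $2$ in checkerboard fashion. The \textbf{length} of a face is its number of corners. There are three involutions of the set of half-edges. The involution $\sigma$ exchanges the two halves of each edge, and $\rho_i$ exchanges the two half-edges that bound each corner of color $i$.

\begin{lemma}\label{lem:platonic}
Let $\ell_1,\ell_2\ge2$. Suppose that every face of color $i$ has length $\ell_i$, with at most one exceptional face in all. Then:
\begin{enumerate}
\item there is no exceptional face;
\item two faces share at most one edge; and
\item the group generated by $\sigma\rho_1$ and $\sigma\rho_2$ is not cyclic.
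\end{enumerate}
\end{lemma}

\begin{proof}
Put a center in each face and join it to the corners of that face. Also join the centers of adjacent faces by an arc across each edge. This divides $S^2$ into triangles, one for each half-edge, and $\sigma,\rho_1,\rho_2$ act by crossing their three sides. Four triangles meet at each vertex of $\Lambda$, and $2\ell$ meet at the center of a face of length $\ell$.

Let $\mathbb X$ be the sphere, Euclidean plane or hyperbolic plane that is tiled by reflections of a triangle with angles $\pi/2,\pi/\ell_1,\pi/\ell_2$. Away from one face center, our triangulation is locally isomorphic to this tiling, preserving the three types of vertex. The complement of that center is simply connected, so it develops into $\mathbb X$, with triangles going to triangles. The developing map extends to an open map $S^2\to\mathbb X$ with at most one branch point. By compactness $\mathbb X=S^2$. If the map has degree $d$ and local degree $e\le d$ at that center, the Riemann--Hurwitz formula gives $2=2d-(e-1)$. Hence $d=1$.

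So our triangulation is the tiling of $\mathbb X$, which proves (1). That tiling is a simplicial complex, which proves (2). The reflection group acts simply transitively on the triangles, and $\sigma,\rho_1,\rho_2$ are the right multiplications by its generators. So the group in (3) is isomorphic to the rotation subgroup. This is dihedral of order at least four, or one of $A_4$, $S_4$, $A_5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose there is a reducing surface. By Lemma~\ref{lem:ineq}, $n=3$, $q=1$ and $\Delta=2$. Among all reducing surfaces, choose $\widehat P$ to meet the 2-handle of $N[b]$ in the least number $p$ of copies of its core. Then $p\ge1$. Let $P=\widehat P\cap N$.

\begin{claim}
$P$ has no compressing or $F$-compressing disk in $N$.
\end{claim}

\begin{proof}
A compression would give a reducing surface with smaller $p$. An $F$-compressing disk that meets an annulus of $F-\bdry P$ would guide an isotopy lowering $p$ by two. An $F$-compressing disk that meets a pair of pants splits $P$ into two pieces and turns one copy of $b$ into two meridians, one in each piece. A piece that does not contain $\bdry\widehat P$ then caps off to a disk in $N[b]$ bounded by a meridian. After its boundary is pushed just outside $F$, this disk is a reducing surface with smaller $p$.
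\end{proof}

We may thus isotope $P$ so that $\bdry P$ meets $\bdry Q$ minimally, and so that no circle or arc of $P\cap Q$ cuts a disk off either surface. All the arcs have their ends on $F$. They are the edges of a graph in $\widehat P$ whose vertices are the $p$ disks of $\widehat P-P$. Each vertex has valence $|a\cap b|=4$.

Let $\Lambda$ be an innermost component of this graph. If $\widehat P$ is a disk, cap it off abstractly, so that $\Lambda$ lies in a sphere. All but at most one of the faces of $\Lambda$ are then disks in $P$ with interior disjoint from $Q$. Call these the \textbf{inner} faces. None of them has length one.

Since $q=1$, the part of $S$ outside $B$ is a disk $D$ with three punctures, and we may take $\bdry D=a$. It divides the complement of $B$ into balls $X_1$ and $X_2$. Their boundaries are the five-punctured spheres $T_i=D\cup E_i$, where $E_i\subset\bdry B$ is a twice-punctured disk. The corners at each vertex of $\Lambda$ lie alternately in $E_1$ and $E_2$, and all corners of a given face lie in the same $E_i$. This gives a checkerboard coloring of the faces.

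Let $C_i\subset T_i$ be the union of the edges of $\Lambda$ with its corners of color $i$. It consists of disjoint simple closed curves, one for each face of color $i$. Each corner separates the two punctures of $E_i$. Each edge \textbf{cuts off} one puncture of $D$ from the other two. So $C_i$ forms no unpunctured bigon with $a$, and the curve of a face of length $\ell$ has geometric intersection number $2\ell>0$ with $a$. In particular, each curve of $C_i$ has two punctures on one side and three on the other.

Any two curves of $C_i$ therefore cobound an annulus with at most one puncture. If both curves bound inner faces, the annulus has no puncture, for otherwise a meridian would be null-homotopic in $N$. So the inner faces of color $i$ have parallel boundaries, and hence a common length $\ell_i\ge2$. (If there are none, put $\ell_i=2$.) Thus Lemma~\ref{lem:platonic} applies to $\Lambda$.

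\medskip\noindent
{\bf Case (1).} At most two punctures of $D$ are cut off by edges of $\Lambda$.

Ignoring punctures, the edges of $\Lambda$ then form a single parallel family of chords of $D$. Similarly, the corners of color $i$ form a single parallel family of chords of $E_i$. The half-edges of $\Lambda$ correspond to the endpoints of these chords, which are cyclically ordered along $a$. Each of $\sigma,\rho_1,\rho_2$ is a reflection of this cyclically ordered set. So $\sigma\rho_1$ and $\sigma\rho_2$ are rotations, and they generate a cyclic group. This contradicts Lemma~\ref{lem:platonic}(3).

\medskip\noindent
{\bf Case (2).} Each of the three punctures of $D$ is cut off by some edge of $\Lambda$.

Now $a\cup C_i$ divides $T_i$ into five once-punctured bigons, some rectangles, and one hexagon. The hexagon lies in $D$ and is the same for $i=1$ and $i=2$. Three of its sides are distinct edges of $\Lambda$. Each component of $T_i-C_i$ is a punctured disk, an unpunctured annulus, or a once-punctured annulus.

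Suppose there is a once-punctured annulus, with boundary curves $c$ and $c'$. Its puncture lies in a bigon. So some arc of $a$ in the annulus has both ends on one boundary curve, say $c$, and cuts off the puncture. An arc of $a$ with both ends on $c'$ would then cut off an unpunctured disk, which is impossible. Hence $c$ meets $a$ more often than $c'$ does. But all faces of color $i$ have the same length, by Lemma~\ref{lem:platonic}(1). So there is no such annulus.

In an unpunctured annulus every arc of $a$ joins the two boundary curves, so all the regions there are rectangles. The hexagon therefore lies in a disk component of $T_i-C_i$, and its three edges lie on a single curve of $C_i$. This holds for both $i=1$ and $i=2$. Thus a face of color $1$ and a face of color $2$ share three edges, which contradicts Lemma~\ref{lem:platonic}(2).

\medskip
Both cases are impossible, so there is no reducing surface.
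\end{proof}

\end{document}
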